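\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\ra}{\rightarrow}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Connections on a principal $2$-bundle]{A short proof of the correspondence between connections and connection $1$-forms on a principal $2$-bundle over a Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

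\begin{abstract}
Chatterjee, Chaudhuri and Koushik showed that the categories of strict and semi-strict connections on a principal $2$-bundle over a Lie groupoid, defined through the Atiyah sequence, are isomorphic to the corresponding categories of connection $1$-forms. A short, self-contained proof of this theorem is given. Objects, morphisms and the semi-strictness condition are all handled by one proposition, which follows from the universal properties of a fiber product and of a quotient. No crossed module computation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A connection on a principal $G$-bundle $P\ra M$ has two standard descriptions. It is an equivariant Lie algebra valued $1$-form on $P$ that reproduces the generators of the fundamental vector fields. It is also a retraction of the Atiyah sequence \cite{Atiyah}
\[
0\ra \Ad(P)\ra \At(P)\ra TM\ra 0 .
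\]
Higher gauge theory replaces $G$ by a Lie $2$-group; for the resulting bundles and connections over a manifold, see \cite{BS,Wockel,Waldorf}. One may instead replace $M$ by a Lie groupoid, as Laurent-Gengoux, Tu and Xu do in \cite{LTX}.

Chatterjee, Chaudhuri and Koushik \cite{CCK} make both replacements. Their Atiyah sequence consists of VB-groupoids, so one can ask either for a retraction, called a strict connection, or for a retraction up to a natural isomorphism, called a semi-strict connection. The connections of each kind form a category. Their main theorem \cite[Theorem 5.16]{CCK} states that these two categories are isomorphic to the categories of strict and semi-strict connection $1$-forms. The theorem is also treated in Chaudhuri's thesis \cite[Chapter 5]{Thesis}. Herrera-Carmona and Ortiz \cite[Section 5]{HO} obtain the Atiyah sequence from quotients of equivariant VB-groupoids and identify its multiplicative splittings with their $2$-connections. This corresponds to the strict case of the theorem at the level of objects.

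The proof in \cite{CCK} deals in turn with the retractions, with the natural isomorphisms that make them semi-strict, and with the morphisms between them. In each of the last two stages, a representative of an arrow of the adjoint groupoid is chosen and then translated until it lies over an identity arrow. The last stage passes to the crossed module of the $2$-group and uses formulae for its adjoint action to find the source and target of the result. Equivariance, smoothness, naturality and compatibility with composition are then separate verifications.

In this paper we prove the whole theorem without these steps. For a principal $\mb G$-bundle $\mb E\ra\mb X$, we compare both connections and connection forms with a third kind of object, the invariant functors $T\mb E\ra\Ad(\mb E)$. These are the equivariant functors $T\mb E\ra L(\mb G)$, because
\[
\mb E\times L(\mb G)\;\cong\;\mb E\times_{\mb X}\Ad(\mb E).
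\]
They are also the functors $\At(\mb E)\ra\Ad(\mb E)$, because $\At(\mb E)=T\mb E/\mb G$. Both identifications come from functors between Lie groupoids, so they carry natural transformations and their composites along with them. Moreover, nothing here is special to $T\mb E$. The same statement for $\mb E\times L(\mb G)$ matches the strict and the semi-strict conditions at once.

The model for this argument is the classical identification of tensorial forms with forms valued in an associated bundle \cite[Chapter II, \S5]{KN}. The quotient constructions are also known. They appear in \cite[Section 3.1]{Mackenzie} for vector bundles, in \cite[Section 2.5]{MOS} for a Lie group acting on a VB-groupoid, and in \cite[Section 4]{CCK} and \cite[Section 5]{HO} for Lie $2$-groups. We include their proofs, so that no result of \cite{CCK} or \cite{HO} is assumed. Our contribution is the proof in Subsection~\ref{SS:proof}.

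\subsection*{Outline of the paper}
Section~\ref{S:prelim} collects the definitions. Section~\ref{S:quot} constructs the Atiyah sequence, which is needed to state the theorem, and records two properties of the quotient functor. Section~\ref{S:conn} defines the four categories and proves the theorem (Theorem~\ref{T:main}).

\smallskip
\textbf{Notations and conventions}: Manifolds are Hausdorff and second countable. Maps, functors between Lie groupoids, and natural transformations between such functors are smooth. We write $\mb Y=[Y_1\rra Y_0]$ for a Lie groupoid, $s,t$ for its source and target, and $1_y$ for its identity arrows. A pair of arrows $(a,a')$ is composable if $s(a)=t(a')$, and its composite is $a\circ a'$. Composition of maps is written by juxtaposition. A formula stated for $y\in\mb Y$ applies to objects and to arrows alike.

Groups act on the right, and $[v]$ is the orbit of $v$. The Lie algebra of $G$ is $L(G)$, and $\ad_g$ is the adjoint action of $g\in G$ on it. Our Lie groups need not be matrix groups. Every vector bundle projection is denoted by $b$ and every orbit map by $q$. Numbered references to \cite{CCK} are to its arXiv version.

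\section{Principal $2$-bundles, equivariant VB-groupoids}\label{S:prelim}

The definitions in this section are those of \cite{CCK,GM,HO}.

\subsection{Principal $2$-bundles}
A \textit{Lie $2$-group} $\mb G=[G_1\rra G_0]$ is a group object among Lie groupoids. An \textit{action} of $\mb G$ on a Lie groupoid $\mb Y$ is a functor $\mb Y\times\mb G\ra\mb Y$ that is an action of $G_i$ on $Y_i$ for $i=0,1$. Thus
\begin{equation}\label{E:action}
\begin{gathered}
s(ak)=s(a)s(k),\qquad t(ak)=t(a)t(k),\qquad 1_{yg}=1_y1_g,\\
(ak)\circ(a'k')=(a\circ a')(k\circ k'),
\end{gathered}
\end{equation}
where $(a,a')$ and $(k,k')$ are composable pairs in $\mb Y$ and $\mb G$.

A functor between Lie groupoids with $\mb G$-actions is \textit{equivariant} if it is so on objects and on arrows. A natural transformation $\theta$ between two such functors is \textit{equivariant} if $\theta(yg)=\theta(y)1_g$ for all objects $y$ and all $g\in G_0$. When the action on the codomain is trivial, we say \textit{invariant}.

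\begin{definition}[principal $\mb G$-bundle]
A \textit{principal $\mb G$-bundle} over a Lie groupoid $\mb X$ is a functor of Lie groupoids $\pi\colon\mb E\ra\mb X$, together with an action $\rho\colon\mb E\times\mb G\ra\mb E$ that makes $E_i\ra X_i$ a principal $G_i$-bundle for $i=0,1$.
\end{definition}

We fix such a bundle for the rest of the paper.

\subsection{Equivariant VB-groupoids}
\begin{definition}[VB-groupoid]
A \textit{VB-groupoid} over $\mb Y$ is a functor of Lie groupoids $b\colon\mb V\ra\mb Y$ such that each $V_i\ra Y_i$ is a vector bundle, $s$ and $t$ are fiberwise linear, and
\begin{equation}\label{E:interchange}
(a+c)\circ(a'+c')=(a\circ a')+(c\circ c')
\end{equation}
for any two composable pairs $(a,a')$, $(c,c')$ over the same pair in $\mb Y$.
\end{definition}

Equivalently, all the structure maps are vector bundle maps \cite[Proposition 3.5]{GM}. For VB-groupoids $\mb V,\mb V'$ over $\mb Y$ we therefore have a groupoid $\Hom_{\mb Y}(\mb V,\mb V')$. Its objects are the fiberwise linear functors $F\colon\mb V\ra\mb V'$ with $bF=b$. Its morphisms are the fiberwise linear natural transformations $\eta$ with $b(\eta(v))=1_{b(v)}$, composed and inverted pointwise. These are the $1$-morphisms and $2$-morphisms of VB-groupoids in \cite{CCK}.

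\begin{definition}[equivariant VB-groupoid]
An \textit{equivariant VB-groupoid} over $\mb E$ is a VB-groupoid $b\colon\mb V\ra\mb E$ with an action of $\mb G$ by fiberwise linear maps, for which $b$ is equivariant.
\end{definition}

\begin{example}\label{Ex:two}
Only two equivariant VB-groupoids will be needed:
\[
T\mb E=[TE_1\rra TE_0]\qquad\text{and}\qquad \mb W:=\mb E\times L(\mb G).
\]
Here $L(\mb G)=[L(G_1)\rra L(G_0)]$ is the fiber of $T\mb G$ over the identity. The action on $T\mb E$ is the restriction of the functor $T\rho\colon T\mb E\times T\mb G\ra T\mb E$ to the zero vectors of $T\mb G$. Differentiating the conjugation functor of $\mb G$ in the same way gives the action $Bg=\ad_{g^{-1}}B$ on $L(\mb G)$, and $\mb W$ carries the diagonal action.

Restricting $T\rho$ to the zero vectors of $T\mb E$ and to $L(\mb G)$ gives a fiberwise linear functor over $\mb E$,
\[
\delta\colon\mb W\ra T\mb E,\qquad \delta(p,B)=\frac{d}{dr}\Big|_{r=0}\,p\exp(rB).
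\]
It is equivariant, since $p\exp(rB)g=pg\exp(r\ad_{g^{-1}}B)$.
\end{example}

\section{Quotient VB-groupoids and the Atiyah sequence}\label{S:quot}

We first recall the quotient of an equivariant vector bundle, and then apply it to the objects and the arrows of a VB-groupoid.

\begin{lemma}\label{L:classical}
Let $\pi\colon P\ra M$ be a principal $K$-bundle and $b\colon V\ra P$ a $K$-equivariant vector bundle.
\begin{enumerate}
\item $V/K$ is a vector bundle over $M$, the map $q\colon V\ra V/K$ is a principal $K$-bundle, and $(b,q)\colon V\ra P\times_M(V/K)$ is an isomorphism of vector bundles over $P$.
\item Every invariant smooth map on $V$ equals $fq$ for a unique smooth map $f$ on $V/K$. If $fq$ is a vector bundle map covering $\varphi\pi$, then $f$ is a vector bundle map covering $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A section $\sigma$ of $P$ over an open set $U$ gives a diffeomorphism
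\[
\sigma^*V\times K\ra V|_{\pi^{-1}(U)},\qquad (v,k)\mapsto vk.
\]
Its inverse sends a vector $v$ over $\sigma(x)k$ to $(vk^{-1},k)$. It identifies $(V/K)|_U$ with the vector bundle $\sigma^*V$, and $q$ with the first projection. Another section has the form $x\mapsto\sigma(x)h(x)$, and the transition map $v\mapsto vh(x)$ is smooth and fiberwise linear. In these charts $(b,q)$ is the identity of $\sigma^*V\times K$. This proves (1). Part (2) follows, because $q$ is a surjective submersion and a linear isomorphism on each fiber of $b$.
\end{proof}

\begin{lemma}\label{L:quotient}
Let $\mb V$ be an equivariant VB-groupoid over $\mb E$. Then $\mb V/\mb G:=[V_1/G_1\rra V_0/G_0]$ is a VB-groupoid over $\mb X$, and $q\colon\mb V\ra\mb V/\mb G$ is a functor with the following properties.
\begin{itemize}
\item[(Q)] Every object, arrow or composable string of arrows in $\mb V/\mb G$ is the image of one in $\mb V$.
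\item[(P)] $(b,q)\colon\mb V\ra\mb E\times_{\mb X}(\mb V/\mb G)$ is a fiberwise linear isomorphism of Lie groupoids. It is equivariant for the action of $\mb G$ on the factor $\mb E$ alone.
\end{itemize}
The fiber product is the strict one, formed separately on objects and arrows.
\end{lemma}
\begin{proof}
Since the action is a functor, the source, target, unit and inversion of $\mb V$ send orbits into orbits. By Lemma~\ref{L:classical} they descend to vector bundle maps. The new $s$ and $t$ are surjective submersions, because $sq=qs$ and $tq=qt$ are.

Suppose $s[a]=t[a']$. There is a unique $g\in G_0$ with $s(a)g=t(a')$, and then $(a1_g,a')$ is a composable lift of $([a],[a'])$. Repeating this along a string proves (Q). If $(a,a')$ and $(ak,a'k')$ are both composable, then $s(k)=t(k')$, since $G_0$ acts freely on $V_0$. By \eqref{E:action}, the rule
\[
[a]\circ[a']:=[a\circ a']\qquad\text{for composable }(a,a')
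\]
is therefore well defined. It is smooth: locally it equals $[(a1_g)\circ a']$, where $a,a'$ are given by local sections of $q$, and $g$ varies smoothly because $V_0\ra V_0/G_0$ is principal. The groupoid axioms and the functoriality of the projection to $\mb X$ hold on lifts, so they hold by (Q).

Now $(b,q)$ is an equivariant functor, and by Lemma~\ref{L:classical} it is a vector bundle isomorphism on objects and on arrows. This is (P).

Finally, take two composable pairs in $\mb V/\mb G$ over the same pair in $\mb X$. Lift the first by (Q). By (P), the second has a composable lift over the same pair in $\mb E$. Applying $q$ to \eqref{E:interchange} for these lifts gives \eqref{E:interchange} in $\mb V/\mb G$.
\end{proof}

Applied to Example~\ref{Ex:two}, the lemma gives the VB-groupoids
\[
\At(\mb E):=T\mb E/\mb G,\qquad \Ad(\mb E):=\mb W/\mb G,
\]
with the same structure maps as in \cite[Section 4]{CCK}.

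\begin{proposition}[Atiyah sequence]
The formulae $j[p,B]=[\delta(p,B)]$ and $\pi_*[v]=T\pi(v)$ define a short exact sequence of VB-groupoids over $\mb X$,
\[
0\longrightarrow\Ad(\mb E)\xrightarrow{\ j\ }\At(\mb E)\xrightarrow{\ \pi_*\ }T\mb X\longrightarrow0 .
\]
\end{proposition}
\begin{proof}
The functors $q\delta$ and $T\pi$ are invariant. They descend to vector bundle maps by Lemma~\ref{L:classical}, and these are functors by (Q). For $p\in E_i$, the maps $q$ identify the sequence of fibers over $\pi(p)$ with the exact sequence $0\ra L(G_i)\ra T_pE_i\ra T_{\pi(p)}X_i\ra0$.
\end{proof}

\section{Connections and connection $1$-forms}\label{S:conn}

\subsection{The categories of connections and of connection $1$-forms}
To an equivariant VB-groupoid $\mb V$ over $\mb E$ we attach two groupoids:
\begin{itemize}
\item $C(\mb V):=\Hom_{\mb X}\bigl(\mb V/\mb G,\Ad(\mb E)\bigr)$;
\item $\Omega(\mb V)$, whose objects are the equivariant, fiberwise linear functors $\mb V\ra L(\mb G)$, and whose morphisms are the equivariant, fiberwise linear natural transformations.
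\end{itemize}
Thus $\Omega(T\mb E)$ is the category of equivariant $L(\mb G)$-valued $1$-forms on $\mb E$ of \cite[Definition 5.4]{CCK}. Note that $\Id_{\Ad(\mb E)}$ is an object of $C(\mb W)$, and that $\pr_2\colon\mb W\ra L(\mb G)$ is an object of $\Omega(\mb W)$. In this notation the definitions of \cite[Section 5]{CCK} read as follows (see also Remark~\ref{R:linear}).

\begin{definition}[strict and semi-strict connections]
An object $R\colon\At(\mb E)\ra\Ad(\mb E)$ of $C(T\mb E)$ is a \textit{strict connection} if $Rj=\Id$, and a \textit{semi-strict connection} if $Rj\cong\Id$ in $C(\mb W)$. The full subcategories of $C(T\mb E)$ on these objects are denoted $C^{\rm strict}_{\mb E}$ and $C^{\rm semi}_{\mb E}$.
\end{definition}

\begin{definition}[strict and semi-strict connection $1$-forms]
An object $\omega\colon T\mb E\ra L(\mb G)$ of $\Omega(T\mb E)$ is a \textit{strict connection $1$-form} if $\omega\delta=\pr_2$, and a \textit{semi-strict connection $1$-form} if $\omega\delta\cong\pr_2$ in $\Omega(\mb W)$. The full subcategories of $\Omega(T\mb E)$ on these objects are denoted $\Omega^{\rm strict}_{\mb E}$ and $\Omega^{\rm semi}_{\mb E}$.
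\end{definition}

\subsection{Isomorphism of the categories}\label{SS:proof}

\begin{proposition}\label{P:descent}
For every equivariant VB-groupoid $\mb V$ over $\mb E$, there is an isomorphism of categories $D_{\mb V}\colon\Omega(\mb V)\ra C(\mb V)$, given on objects $\omega$ and morphisms $\theta$ by
\begin{equation}\label{E:D}
\begin{aligned}
D_{\mb V}(\omega)[v]&=[b(v),\omega(v)]&&(v\in\mb V),\\
D_{\mb V}(\theta)[v]&=[1_{b(v)},\theta(v)]&&(v\in V_0).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Say that a functor $F\colon\mb V\ra\Ad(\mb E)$ \textit{lies over $\pi$} if $bF=\pi b$. Say that a natural transformation $\zeta$ between two such functors \textit{lies over $\pi$} if $b(\zeta(v))=1_{\pi b(v)}$. Let $I(\mb V)$ be the category of invariant, fiberwise linear functors and natural transformations lying over $\pi$. We identify both $\Omega(\mb V)$ and $C(\mb V)$ with $I(\mb V)$.

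\textit{The fiber product.} Property (P) for $\mb W$ is the isomorphism
\begin{equation}\label{E:pullback}
\mb E\times L(\mb G)\;\cong\;\mb E\times_{\mb X}\Ad(\mb E),\qquad (p,B)\mapsto\bigl(p,[p,B]\bigr).
\end{equation}
Consider the category of functors from $\mb V$ to this groupoid with first component $b$, and of natural transformations with first component $v\mapsto1_{b(v)}$. Take second components. On the left of \eqref{E:pullback}, this identifies it with the category of all functors $\mb V\ra L(\mb G)$ and natural transformations. On the right, it identifies it with the category of all functors $\mb V\ra\Ad(\mb E)$ and natural transformations lying over $\pi$.

Since \eqref{E:pullback} is fiberwise linear, one second component is fiberwise linear if and only if the other is. Since \eqref{E:pullback} and the prescribed first components are equivariant, the second component on the left is equivariant if and only if the one on the right is invariant. Hence $\omega\mapsto[b,\omega]$, $\theta\mapsto[1_b,\theta]$ is an isomorphism $\Omega(\mb V)\ra I(\mb V)$.

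\textit{The quotient.} Precomposition with $q\colon\mb V\ra\mb V/\mb G$ is a functor $C(\mb V)\ra I(\mb V)$. Let $\zeta\colon F\Rightarrow F'$ be in $I(\mb V)$. By Lemma~\ref{L:classical}(2), we have $F=Rq$, $F'=R'q$ and $\zeta=\eta q$ for unique vector bundle maps $R,R',\eta$. The first two cover the identity of $\mb X$, and $\eta$ covers its unit map. Each equation saying that $R,R'$ are functors, or that $\eta\colon R\Rightarrow R'$ is natural, concerns one object, one arrow or one composable pair. Lifting it by (Q) turns it into the same equation for $F,F',\zeta$, which holds. So $C(\mb V)\ra I(\mb V)$ is bijective on objects and on morphisms.

The composite $\Omega(\mb V)\cong I(\mb V)\cong C(\mb V)$ is \eqref{E:D}.
\end{proof}

The theorem follows by applying the proposition to $T\mb E$ and to $\mb W$.

\begin{theorem}[Chatterjee--Chaudhuri--Koushik]\label{T:main}
For every Lie $2$-group $\mb G$ and every principal $\mb G$-bundle $\mb E$ over a Lie groupoid $\mb X$, the functor $D_{T\mb E}$ restricts to isomorphisms of categories
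\begin{enumerate}
\item $\Omega^{\rm semi}_{\mb E}\cong C^{\rm semi}_{\mb E}$,
\item $\Omega^{\rm strict}_{\mb E}\cong C^{\rm strict}_{\mb E}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\omega$ be an object of $\Omega(T\mb E)$, and put $R=D_{T\mb E}(\omega)$. By \eqref{E:D},
\[
D_{\mb W}(\omega\delta)=Rj,\qquad D_{\mb W}(\pr_2)=\Id .
\]
Indeed, both sides of the first equation send $[p,B]$ to $[p,\omega(\delta(p,B))]$, and both sides of the second send it to $[p,B]$. As $D_{\mb W}$ is an isomorphism of categories,
\[
\omega\delta\cong\pr_2\iff Rj\cong\Id,\qquad\quad \omega\delta=\pr_2\iff Rj=\Id .
\]
Thus the isomorphism $D_{T\mb E}$ matches the objects of the subcategories in (1), and also those in (2). All four subcategories are full, so it restricts as claimed.
\end{proof}

The formulae \eqref{E:D} show that these are the same isomorphisms as those constructed in \cite{CCK}.

\begin{remark}\label{R:linear}
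Morphisms of connection $1$-forms have been taken to be fiberwise linear. This requirement is stated in \cite[Definition 5.4]{CCK}. It is not repeated in \cite[Definition 5.5]{CCK}, but it is implicit in the inclusions $\Omega^{\rm strict}_{\mb E}\subset\Omega^{\rm semi}_{\mb E}\subset\Omega(T\mb E)$ asserted just after that definition.

The requirement cannot be dropped. Let $\mb X$ be a point and $\mb E=\mb G=[U(1)\rra\{e\}]$. The objects of $\At(\mb E)$ form the zero vector space, so $C(T\mb E)$ has only identity morphisms. The Maurer--Cartan form of $U(1)$ is a strict connection $1$-form, and every $c\in L(U(1))$ defines an equivariant natural automorphism $0\mapsto c$ of it. This automorphism is linear only for $c=0$. Admitting the others would make both parts of the theorem false.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah.
\newblock Complex analytic connections in fibre bundles.
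\newblock {\em Trans. Amer. Math. Soc.}, 85:181--207, 1957.

\bibitem{BS}
John~C. Baez and Urs Schreiber.
\newblock Higher gauge theory.
\newblock In {\em Categories in algebra, geometry and mathematical physics}, volume 431 of {\em Contemp. Math.}, pages 7--30. Amer. Math. Soc., 2007.

\bibitem{CCK}
Saikat Chatterjee, Adittya Chaudhuri, and Praphulla Koushik.
\newblock Atiyah sequence and gauge transformations of a principal $2$-bundle over a Lie groupoid.
\newblock {\em J. Geom. Phys.}, 176:104509, 2022. arXiv:2107.13747.

\bibitem{Thesis}
Adittya Chaudhuri.
\newblock {\em On gauge theory and parallel transport in principal $2$-bundles over Lie groupoids}.
\newblock PhD thesis. arXiv:2411.00814, 2024.

\bibitem{GM}
Alfonso Gracia-Saz and Rajan~Amit Mehta.
\newblock VB-groupoids and representation theory of Lie groupoids.
\newblock {\em J. Symplectic Geom.}, 15(3):741--783, 2017.

\bibitem{HO}
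Juan~Sebasti\'an Herrera-Carmona and Cristian Ortiz.
\newblock The Chern--Weil--Lecomte characteristic map for $L_\infty$-algebras.
\newblock arXiv:2306.04465, 2023.

\bibitem{KN}
Shoshichi Kobayashi and Katsumi Nomizu.
\newblock {\em Foundations of differential geometry. Vol.~I}.
\newblock Interscience, New York, 1963.

\bibitem{LTX}
Camille Laurent-Gengoux, Jean-Louis Tu, and Ping Xu.
\newblock Chern--Weil map for principal bundles over groupoids.
\newblock {\em Math. Z.}, 255(3):451--491, 2007.

\bibitem{Mackenzie}
Kirill C.~H. Mackenzie.
\newblock {\em General theory of Lie groupoids and Lie algebroids}, volume 213 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, 2005.

\bibitem{MOS}
Kirill C.~H. Mackenzie, Anatol Odzijewicz, and Aneta Sli\.{z}ewska.
\newblock Poisson geometry related to Atiyah sequences.
\newblock {\em SIGMA}, 14:Paper No. 005, 2018.

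\bibitem{Waldorf}
Konrad Waldorf.
\newblock A global perspective to connections on principal $2$-bundles.
\newblock {\em Forum Math.}, 30(4):809--843, 2018.

\bibitem{Wockel}
Christoph Wockel.
\newblock Principal $2$-bundles and their gauge $2$-groups.
\newblock {\em Forum Math.}, 23(3):565--610, 2011.

\end{thebibliography}

\end{document}
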